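\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-nonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\grass}{\operatorname{SpGr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
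\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Admissible relations of the symplectic Grassmannian]{A polynomial degree bound for the admissible relations of the symplectic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectic matroid of an isotropic subspace is read off from its admissible Pl\"ucker coordinates. We study the ideal of all relations among these coordinates. In the Lagrangian case it is the ideal of relations among the principal minors of a symmetric matrix. In characteristic zero, we prove that its Castelnuovo--Mumford regularity lies between $m/3$ and $O(m^3\log m)$, where $m$ is the dimension of the symplectic Grassmannian. In particular, the relations among the $2^n$ principal minors of a symmetric $n\times n$ matrix are generated in degree polynomial in $n$. This gives an effective answer to a problem of Holtz and Sturmfels. The proof passes from the admissible coordinates to all Pl\"ucker coordinates along the lattice of set partitions.
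\end{abstract}
\maketitle

\section{Introduction}
The symplectic Grassmannian $\grass(k,2n)$ parametrizes the isotropic $k$-dimensional subspaces of a symplectic space of dimension $2n$. Its Pl\"ucker coordinates $\X_J$ are indexed by the $k$-subsets $J$ of $\{1,\dots,n,\bar1,\dots,\bar n\}$. The relations among them are generated in degrees one and two \cite{DeC79}. Matroid theory, however, uses only the \emph{admissible} coordinates, those for which $J$ contains no pair $\{i,\bar i\}$. Their support is a symplectic matroid \cite{BGW98}, and for $k=n$ their valuations form a valuated $\Delta$-matroid \cite{CCLV25}. We call the ideal $I_{k,2n}$ of all relations among them the \emph{admissible ideal}.

In their work on the tropical symplectic Grassmannian, Balla and Olarte point to these relations as a missing link between that space and symplectic matroids, and propose to find more of them \cite[\S9.1]{BO21}. The issue does not arise for ordinary Grassmannians or spinor varieties. There, every coordinate is a potential basis of a Coxeter matroid, and quadrics generate the ideal (see \cite{CDFS25}). In type {\tt C} one has to eliminate all the other coordinates.

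The Lagrangian case $k=n$ has a history of its own. The admissible coordinates are then the principal minors of a symmetric $n\times n$ matrix. Holtz and Sturmfels asked for a finite generating set of $I_{n,2n}$ \cite[Problem 7]{HS07}. They found one for $n\le4$, and proposed the orbit of Cayley's hyperdeterminant as a candidate in general. Oeding \cite{Oed11} proved that these quartics have the correct zero set, and Al Ahmadieh and Vinzant \cite{AV21} extended this to almost all unique factorization domains. In characteristic two the zero set is a spinor variety \cite{vGM19}. Set-theoretic equations put no bound on the generators of the ideal. In characteristic zero we know of no earlier bound except those of general elimination theory, which are at least exponential in $n$.

Our main result (Theorem \ref{thm:main}) is a polynomial bound, valid in every rank, for the generators and all their syzygies.

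\begin{theorem-nonumber}
There is an absolute constant $C$ with the following property. Let $2\le k\le n$, $n\ge3$ and $m=\dim\grass(k,2n)$. In characteristic zero,
\[
m/3\ \le\ \reg I_{k,2n}\ \le\ C\,m^3\log m.
\]
In particular, the relations among the principal minors of a symmetric $n\times n$ matrix are generated in degree $O(n^6\log n)$.
\end{theorem-nonumber}

As a consequence we obtain a finite list of determinants that generates $I_{k,2n}$ (Corollary \ref{cor:gens}). For $k=n$ it can be computed in time quasi-polynomial in the number of variables. We do not obtain closed formulas for minimal generators, and we do not claim that the exponent $3$ is optimal.

Such a bound is special to this set of coordinates. If one keeps only the determinant and the principal minors of size at most two, the generating relation has degree at least $2^{\binom{n-1}{2}}$ \cite[\S5]{HS07}. Moreover, the variety of principal minors has degree $n^{\Theta(n^2)}$, and the regularity of prime ideals in general is not even polynomial in the degree \cite{MP18}.

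The proof attaches a family of modules to each set partition of $\{1,\dots,n\}$. The finest partition gives the ring generated by the admissible coordinates, and the coarsest gives the full coordinate ring. We show that the change caused by merging blocks is annihilated by explicit forms of polynomial degree. This degree does not depend on the earlier merges, so the losses in regularity add up and do not multiply. Bounding regularity through approximating modules is an idea of Derksen and Sidman \cite{DS04}; see also \cite{Cha02}. Our annihilators have common zeros, and we treat those with the Borel--Weil--Bott theorem.

Section \ref{sec:background} collects background. In Section \ref{sec:split} we define the modules and reduce the main theorem to a statement about them. Sections \ref{sec:merge} and \ref{sec:conductor} study the effect of merging blocks, and Section \ref{sec:vanishing} completes the proof. Section \ref{sec:gens} describes the generators, and Section \ref{sec:future} lists open questions.

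\section{The Symplectic Grassmannian and its Admissible Coordinates}\label{sec:background}
Let $\KK$ be a field of characteristic zero, which we may assume algebraically closed. Let $V=\KK^{2n}$ have basis $e_1,\dots,e_n,e_{\bar1},\dots,e_{\bar n}$ and the standard symplectic form $\omega$, with $\omega(e_i,e_{\bar i})=1$ for $i\in[n]$. For $B\subseteq[n]$, let $V_B$ be the span of the $e_i$ and $e_{\bar i}$ with $i\in B$. We fix $2\le k\le n$ with $n\geq 3$, and put
\[
Y=\grass(k,2n),\qquad m=\dim Y=k(4n-3k+1)/2.
\]
Then $n\le m$ and $kn\le 2m$. All constants in $O(\cdot)$ are absolute.

Let $\cR$ be the homogeneous coordinate ring of $Y$. Let $R\subseteq\cR$ be the subring generated by the admissible coordinates, so that
\[
R=\KK[\X_J: J\text{ admissible}]/I_{k,2n}.
\]
The admissible coordinates have no common zero on $Y$. Otherwise their zero set would contain a fixed point of the diagonal torus, and these fixed points are the admissible coordinate subspaces. Hence $\cR$ is finite over the subring $Q$ generated by their squares.

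For a finitely generated graded module $M$ over a positively graded algebra with irrelevant ideal $\mm$, we write
\[
a(M)=\sup\{d: H^i_\mm(M)_d\neq0\text{ for some }i\ge0\}.
\]
Local cohomology is unchanged by a finite extension of the algebra, so it may be computed over any graded ring between $Q$ and $\cR$ that acts on $M$. Recall that $\reg I_{k,2n}=1+\max\{d+i:H^i_\mm(R)_d\ne0\}$.

\subsection{Charts}
Let $K\subseteq[n]$ have size $k$, and let $f=\X_K$. A point of the chart $\{f\ne0\}$ has a unique basis
\[
e_i+\sum_{j\in K}x_{ij}e_{\bar j}+y_i\qquad(i\in K),\qquad y_i=\sum_l y_{il}e_l\in V_{[n]\setminus K}.
\]
Isotropy says that $x_{ij}-x_{ji}=\omega(y_i,y_j)$. In matrix form,
\begin{equation}\label{eq:xsy}
x=s+y\Theta y^\top,
\end{equation}
where $s$ is symmetric and $\Theta$ is a constant skew-symmetric matrix. The entries of $s$ and $y$ are affine coordinates on the chart. Each $\X_J/f$ is, up to sign, a minor of $(x|y)$ with row set $K\setminus J$. In particular
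\begin{equation}\label{eq:dim}
\dim\cR_d\le(2kd+1)^m.
\end{equation}

A symmetric matrix $P$ defines an element $g_P\in\Sp(V)$, which fixes the $e_j$ and sends $e_{\bar j}$ to $e_{\bar j}+\sum_iP_{ji}e_i$. Let $\partial_P$ be the corresponding derivation. If $P$ is supported on $K\times K$, then
\begin{gather}
f\circ g_P=f\det(1+xP),\qquad y\circ g_P=(1+xP)^{-1}y,\label{eq:group}\\
\partial_Pf=f\tr(sP),\qquad\partial_Px=-xPx,\qquad\partial_Py=-xPy.\label{eq:der}
\end{gather}
If instead the only nonzero entries are $P_{jl}=P_{lj}=1$, with $j\in K$ and $l\in[n]\setminus K$, then
\begin{equation}\label{eq:der2}
\partial_Py_{il}=x_{ij}-y_{i\bar l}\,y_{jl}.
\end{equation}

\subsection{Two Facts from Representation Theory}
We use the Borel--Weil--Bott theorem \cite{Bot57} in the following form. Let $Z$ be a projective homogeneous space of a semisimple group $H$. Fix a base point, and order the roots so that those of the unipotent radical opposite to its stabilizer are positive. Suppose that all highest weights of the Levi subgroup on the fibre of a homogeneous vector bundle are dominant for $H$. Then the bundle has no higher cohomology. We also use the standard facts that $\cR_d=H^0(Y,\cO(d))$, so that $a(\cR)<0$, and that the canonical bundle of $Y$ is $\cO(-(2n-k+1))$.

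The second fact is Kostant's quadratic relation \cite{Lic82}. Let $u$ be a linear form of weight $\mu$ on a symplectic Grassmannian of $j$-planes. For suitably normalized root vectors $E_\alpha$,
\begin{equation}\label{eq:kostant}
(j-|\mu|^2)\,u^2=\sum_\alpha(E_\alpha u)(E_{-\alpha}u)
\end{equation}
in the coordinate ring. Here $\alpha$ runs over all roots, and $|\mu|$ is the Euclidean norm.

\section{Split Forms}\label{sec:split}
In this section we introduce the modules that lie between $R$ and $\cR$. Let $\pi$ be a set partition of $[n]$, and put $H_\pi=\prod_{B\in\pi}\Sp(V_B)$.

\begin{definition}
An isotropic $k$-dimensional subspace $z\subseteq V^*$ is \emph{$\pi$-split} if $z=\bigoplus_Bz_B$ with $z_B\subseteq V_B^*$. Its \emph{defect} is the vector $\delta\in\NN^\pi$ given by $\delta_B=|B|-\dim z_B$. We use the same words for subspaces of $V$. The wedge of a basis of $z$ is an element of $\cR_1$, called a \emph{$\pi$-split form} of defect $\delta$.

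Let $U_\pi$ be the span of all $\pi$-split forms, and let $R_\pi=\KK[U_\pi]$. For $t\in\NN^\pi$, let $M_\pi(t)$ be the span of the products of $\pi$-split forms whose defects add up to a vector in $t+2\NN^\pi$.
\end{definition}

We write $|t|=\sum_Bt_B$; every defect has $|\delta|=n-k$. The space $M_\pi(0)$ is a ring containing $Q$. Each $M_\pi(t)$ is a finitely generated $H_\pi$-stable module over it.

Let $\tau_B$ be the automorphism of $\cR$ that acts on $\cR_d$ as $(-1)^{d|B|}$ times the element $-1\in\Sp(V_B)$. It multiplies a split form of defect $\delta$ by $(-1)^{\delta_B}$. Thus $M_\pi(t)$ lies in the joint eigenspace
\[
\cR^{(t)}=\{u\in\cR:\tau_Bu=(-1)^{t_B}u\text{ for all }B\in\pi\}.
\]

\begin{example}\label{ex:ends}
For the partition into singletons, $U_\pi$ is the span of the admissible coordinates, and
\begin{equation}\label{eq:sum}
R=\bigoplus_{t\in\{0,1\}^n}M_\pi(t).
\end{equation}
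For the partition with one block, $M_\pi(t)$ is the sum of the $\cR_d$ with $d(n-k)\in t+2\NN$. If $t\le n$, it is zero or a direct summand of a truncation $\cR_{\ge d_0}$ with $d_0\le n$. Hence $a(M_\pi(t))\le n$.
\end{example}

The following statement is proved in Sections \ref{sec:merge}--\ref{sec:vanishing}.

\begin{theorem}\label{thm:modules}
For every $\pi$ and every $t\in\NN^\pi$ with $|t|\le n$, we have $a(M_\pi(t))\le O(m^3\log m)$.
\end{theorem}

It implies our main theorem.

\begin{theorem}\label{thm:main}
The admissible ideal satisfies
\[
\frac m3\ \le\ \frac{(k-1)(4n-3k)}{2}\ \le\ \reg I_{k,2n}\ \le\ O(m^3\log m).
\]
\end{theorem}

\begin{proof}
We have $\reg I_{k,2n}\le a(R)+m+2$, so the upper bound follows from \eqref{eq:sum} and Theorem \ref{thm:modules}. The first inequality is elementary. Since $(k-1)(4n-3k)/2=m-2n+k$, it remains to find a nonzero class in $H^{m+1}_\mm(R)$ of degree at least $-(2n-k+2)$.

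Let $k<n$. The functions $y_{il}$, $x_{ii}$ and $x_{ii}y_{jl}-x_{ji}y_{il}$ are ratios of admissible coordinates, up to sign. So $R$ and $\cR$ have the same fraction field, and $H^{m+1}_\mm(R)$ surjects onto $H^{m+1}_\mm(\cR)$. The latter is nonzero in degree $-(2n-k+1)$.

Let $k=n$. The group $\Gamma$ generated by the $\tau_{\{i\}}$ fixes $R$ and has order $2^{n-1}$. This is the degree of $Y\to\Proj R$ \cite[Lemma 4.1]{vGM19}. Hence $H^{m+1}_\mm(R)$ surjects onto $H^{m+1}_\mm(\cR)^\Gamma$. Choose $j\in\{0,1\}$ with $n+1+j$ even. By Serre duality, $H^{m+1}_\mm(\cR)_{-n-1-j}=\cR_j^*$. This representation has a nonzero vector of weight zero, and $\Gamma$ fixes it.
\end{proof}

\section{Merging Blocks}\label{sec:merge}
Let $\pi'$ be obtained from $\pi$ by replacing two or more blocks with their union $\Omega$. For $t\in\NN^\pi$, define $t'\in\NN^{\pi'}$ by adding the corresponding entries. Then
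\[
M_\pi(t)\ \subseteq\ M_{\pi,\pi'}(t):=M_{\pi'}(t')\cap\cR^{(t)}.
\]
The right side is an $H_\pi$-stable direct summand of the $M_\pi(0)$-module $M_{\pi'}(t')$. We first bound the degrees of module generators. The count that ends the next proof is in the spirit of Eakin and Sathaye \cite{ES76}.

\begin{lemma}\label{lem:gen}
The $R_\pi$-module $R_{\pi'}$ is generated in degrees at most $r=O(m\log m)$.
\end{lemma}

\begin{proof}
Weights in this proof refer to the diagonal torus of $\Sp(V_\Omega)$. Choose a basis of $U_{\pi'}$ consisting of elements $u=v\wedge z$ of the following kind. The factor $z$ is the wedge of a split isotropic subspace of $V^*_{[n]\setminus\Omega}$, of some dimension $k-j$. The factor $v$ is a weight vector in the span of the isotropic decomposable elements of $\bigwedge^jV_\Omega^*$. Its weight $\mu$ satisfies $|\mu|^2\le j$. If equality holds, then $v$ is a multiple of an admissible coordinate, and $u\in U_\pi$.

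Suppose that $|\mu|^2<j$. We claim that
\begin{equation}\label{eq:square}
u^2\in\sum_{\nu\ne0}U_{\pi'}[\mu+\nu]\cdot U_{\pi'}[\mu-\nu],
\end{equation}
where brackets denote weight spaces. Write $z^\perp=z\oplus V_\Omega^*\oplus V''$, where $V''$ is a sum of symplectic subspaces of the remaining blocks. The functions $v'\wedge z$, for $v'\in\bigwedge^j(V_\Omega^*\oplus V'')$, are the Pl\"ucker forms of the symplectic reduction by $z$ of a general point of $Y$. That reduction is an isotropic $j$-plane. So \eqref{eq:kostant} applies to $u$, for the group $\Sp(V^*_\Omega\oplus V'')$.

Take a symplectic basis of $V''$ adapted to the blocks. The root vectors of $\Sp(V'')$ kill $u$. Those of $\Sp(V^*_\Omega)$ preserve $U_{\pi'}$. Any other root vector sends $u$ to $v_1\wedge\ell\wedge z$, where $v_1$ is a contraction of $v$ and $\ell$ is a basis vector of $V''$. This element also lies in $U_{\pi'}$. Roots of the last two kinds change the weight, which proves \eqref{eq:square}.

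Assign the number $-|\mu|^2$ to a basis element of weight $\mu$. Order the monomials in the basis elements by degree, then by the sum of these numbers, and then lexicographically. Since $|\mu+\nu|^2+|\mu-\nu|^2>2|\mu|^2$, the leading term of the relation \eqref{eq:square} is $u^2$. Therefore all standard monomials of $R_{\pi'}/U_\pi R_{\pi'}$ are squarefree. If one of them has degree $r$, its $2^r$ divisors are standard, hence linearly independent. By \eqref{eq:dim} we get $2^r\le(r+1)(2kr+1)^m$, and so $r=O(m\log m)$.
\end{proof}

\begin{corollary}\label{cor:gen}
Let $|t|\le n$. The $M_\pi(0)$-module $M_{\pi'}(t')$ is generated by products of at most $r+2n$ $\pi'$-split forms with total defect in $t'+2\NN^{\pi'}$.
\end{corollary}

\begin{proof}
Write one of the products spanning $M_{\pi'}(t')$ as $u_0u$, where $u_0$ has at most $n$ factors and total defect at least $t'$. By Lemma \ref{lem:gen}, $u$ is a linear combination of terms $u_1v$. Here $u_1$ is a product of at most $r$ $\pi'$-split forms, and $v$ is a product of $\pi$-split forms. Projecting to an eigenspace, we keep only the terms whose $\pi'$-defect has the same parity as that of $u$.

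By linear algebra in $\mathbb F_2^\pi$, we can write $v=v_1v_2$, where $v_1$ has at most $n$ factors and $v_2$ has even $\pi$-defect. Then $v_2\in M_\pi(0)$, and $u_0u_1v_1$ is a product of the required kind.
\end{proof}

\section{The Conductor}\label{sec:conductor}
We now find forms that multiply $M_{\pi,\pi'}(t)$ into $M_\pi(t)$. Up to $H_\pi$ and scalars, every $\pi$-split form is $f=\X_K$ for some $K\subseteq[n]$. We work in the chart of $f$. A block is \emph{full} if it is contained in $K$, and \emph{deficient} otherwise.

\begin{definition}\label{def:pivot}
A \emph{pivot} for $\pi$ is an element $h$ in the following list. It comes with a union of blocks $\Omega$, and hence with a partition $\pi'$.
\begin{itemize}
\item[(a)] There are at least two deficient blocks. Then $h=f^8$, and $\Omega$ is their union.
\item[(b)] There is exactly one deficient block $O$, and $b$ lies in a full block $B$. Then $h=f^8y_{bl}^4$ for any column $l$, and $\Omega=B\cup O$.
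\item[(c)] There is at most one deficient block, and $b,c$ lie in distinct full blocks $B,C$. Then $h=f^8s_{bc}^2$, and $\Omega=B\cup C$.
\end{itemize}
\end{definition}

In every case $h\in f^4M_\pi(0)$. In (b) this holds because $fy_{bl}$ is an admissible coordinate, up to sign. In (c) it follows from
\[
s_{bc}^2=x_{bb}x_{cc}-(x_{bb}x_{cc}-x_{bc}x_{cb})+\tfrac14\omega(y_b,y_c)^2,
\]
since all terms of $f^2\omega(y_b,y_c)$ have defects of the same parity.

\begin{example}
Let $k=n=4$ and set $f=1$. The principal minors generate the same ring as the $x_{ii}$, the $x_{ij}^2$, the triangles $x_{ij}x_{jl}x_{il}$, and the sum $\kappa$ of the three $4$-cycles. Merging $\{1\}$ and $\{2\}$ adjoins, among other elements, $x_{12}$ and $p=x_{13}x_{34}x_{24}+x_{14}x_{34}x_{23}$. The product $x_{12}p$ consists of only two of the $4$-cycles, and it is not in the original ring. However,
\[
x_{12}^2\cdot x_{12}p=x_{12}^2\kappa-(x_{12}x_{13}x_{23})(x_{12}x_{14}x_{24}).
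\]
\end{example}

Recovering off-diagonal data from its square is also the theme of \cite{HS07,AV21}. What we need is a version with a single denominator and a small exponent.

\begin{proposition}\label{prop:conductor}
There is a positive integer $N=O(km\log m)$, depending only on $k$ and $n$, such that
\[
h^NM_{\pi,\pi'}(t)\subseteq M_\pi(t)
\]
for every $\pi$, every pivot $h$ and every $t$ with $|t|\le n$.
\end{proposition}

\begin{proof}
\emph{Step 1: keeping track of denominators.}
Let $\cF$ be the set of full blocks, with $B$ removed in case (b). For $\delta\in\NN^\cF$, let $\Lambda(\delta)$ be the sum of the $M_\pi(\tilde t)$ over all $\tilde t\in\NN^\pi$ that restrict to $\delta$. Put $\xi=s_{bc}$ in case (c), and $\xi=0$ otherwise. An element $\varphi$ of the fraction field of $\cR$ has \emph{type} $\delta$ and \emph{size} $p$ if
\[
h^p\varphi\in\Lambda(\delta)+\xi\Lambda(\delta).
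\]
An element may have several types. We say that a vector or matrix has a type if its entries do. The following rules hold.
\begin{enumerate}
\item The elements of a given type and size form a vector space. It grows if the size increases, or if the type decreases by a vector in $2\NN^\cF$.
\item Under multiplication types add, and sizes add up to an extra $1$. This is because $h\xi^2\in\Lambda(0)$.
\item Each $\partial\in\Lie H_\pi$ preserves types and raises sizes by at most $1$. Indeed, $\partial$ preserves every $\Lambda(\delta)$, and in case (c) we have $2\,\partial\xi/\xi=\partial h/h-8\,\partial f/f\in h^{-1}\Lambda(0)$.
\end{enumerate}
The functions $f^{\pm1}$ have type $0$. So do $y_{bl}^{-1}$ in case (b) and $\xi^{\pm1}$ in case (c). For $i\in K$, let $\varepsilon(i)\in\NN^\cF$ be the unit vector of the block of $i$, or $0$ if that block is not in $\cF$. Then $y_i$ has type $\varepsilon(i)$. All these sizes are $O(1)$.

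We shall prove the following claim.

\smallskip
\noindent\emph{Claim.} A $\pi'$-split form of defect $\delta'$ has type $\delta|_\cF$ and size $O(k)$, for every $\delta\in\NN^\pi$ that gives $\delta'$ after merging.
\smallskip

For a block $D$, the span of the isotropic decomposable elements of $\bigwedge^jV_D^*$ is irreducible. It is spanned by the results of applying at most $2j$ elements of the Lie algebra to any one of them. By rule (3), it is therefore enough to treat forms whose factor in each block $D\ne\Omega$ of $\pi'$ is an unbarred coordinate of our choice.

\smallskip
\emph{Step 2: cases} (a) \emph{and} (b).
Here $\cF$ consists of all blocks outside $\Omega$. The form is $f$ times a linear combination of minors of $(x|y)$. These minors use $\delta'_D$ rows from each $D\in\cF$, and their $x$-columns lie in $K\cap\Omega$. So it suffices to show that $x_{ij}$ has type $\varepsilon(i)$ and size $O(1)$ for all $i\in K$ and $j\in K\cap\Omega$.

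If the block of $j$ is deficient, this follows from \eqref{eq:der2}, applied with a column in that block. Otherwise we are in case (b) and $j\in B$. By \eqref{eq:der}, the function $x_{ib}y_{jl}+x_{ij}y_{bl}$ has type $\varepsilon(i)$. We divide by $y_{bl}$, first for $j=b$ and then for any $j\in B$, and obtain the assertion.

\smallskip
\emph{Step 3: case} (c).
We establish three facts, all with size $O(1)$. Let $P_1$ and $P_2$ be symmetric matrices supported on $B\times B$ and $C\times C$, and put $\theta=y\Theta y^\top$.

\emph{(i) The $s_{ij}$ with $i,j\in\Omega$ have type $0$.} If $i$ and $j$ lie in the same block of $\pi$, use $\partial_Pf/f=\tr(sP)$. Next,
\[
-\partial_{P_2}\tr(xP_1)=\tr(sP_2sP_1)+\tr(\theta P_2\theta P_1),
\]
since the mixed terms cancel by transposition. The last term has type $2\varepsilon(b)+2\varepsilon(c)$, hence type $0$. So $s_{ij}s_{bc}+s_{ic}s_{bj}$ has type $0$ for $i\in B$ and $j\in C$. Divide by $\xi$, first when $i=b$ or $j=c$, and then in general.

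\emph{(ii) The $y_i$ with $i\in\Omega$ have both types $\varepsilon(b)$ and $\varepsilon(c)$.} Row $b$ of $xP_2y=-\partial_{P_2}y$ has type $\varepsilon(b)$. So does row $b$ of $\theta P_2y$. Hence $s_{bc}y_j+s_{bj}y_c$ has type $\varepsilon(b)$ for $j\in C$. Divide by $\xi$, first for $j=c$ and then for any $j\in C$. The other half of the statement is symmetric. By \eqref{eq:xsy}, it now follows that the $x_{ij}$ with $i,j\in\Omega$ have type $0$.

\emph{(iii) If $d$ lies in a full block other than $B,C$, and $i,j\in\Omega$, then $v_{ij}=x_{di}y_j+x_{dj}y_i$ has type $\varepsilon(d)$.} If $i$ and $j$ lie in the same block of $\pi$, then $v_{ij}$ is a derivative of $y_d$. Write $x_d$ for row $d$ of $x$. We have
\[
\partial_{P_2}\partial_{P_1}y_d=x_d(P_1sP_2+P_2sP_1)y+(x_dP_1y)\Theta(y^\top P_2y)+(x_dP_2y)\Theta(y^\top P_1y).
\]
The left side and the last two terms have type $\varepsilon(d)$. Therefore so does
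\[
s_{bc}v_{ij}+s_{bj}v_{ic}+s_{ic}v_{bj}+s_{ij}v_{bc}\qquad(i\in B,\ j\in C).
\]
Using (i) and dividing by $\xi$, we treat in turn $v_{bc}$, $v_{bj}$, $v_{ic}$ and $v_{ij}$.

We return to the Claim. A general isotropic subspace of $V_\Omega^*$ lies in the translate of the unbarred coordinate Lagrangian by some $g_P$, with $P$ supported on $\Omega\times\Omega$. So it suffices to treat the forms $\X_J\circ g_P$ with $J\subseteq[n]$. If there is a deficient block $O$, then $|J\cap O|\ge|O|-(n-k)=|K\cap O|$, and we choose $J$ to contain $K\cap O$. By \eqref{eq:group},
\[
\X_J\circ g_P=\pm f\det(1+xP)\,\det\Big(\sum_{j\ge0}(-xP)^jy\Big)_{K\setminus J,\;J\setminus K}.
\]
The left side has degree at most $k$ in $P$, so we discard the terms of higher degree on the right.

The coefficients of $\det(1+xP)$ have type $0$. The rows of $(xP)^jy$ indexed by $\Omega$ have both types $\varepsilon(b)$ and $\varepsilon(c)$. For $d$ as in (iii) and $j\ge1$, row $d$ of $(xP)^jy$ equals
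\[
x_d(Ps)^{j-1}Py+\sum_{i=0}^{j-2}\big(x_d(Ps)^iPy\big)\,\Theta\,\big(y^\top(Px)^{j-2-i}Py\big).
\]
The matrices $(Ps)^iP$ are symmetric and have type $0$. So this row has type $\varepsilon(d)$ by (ii) and (iii). Every term that we keep is a product of $O(k)$ functions of size $O(1)$. The $\delta'_\Omega$ rows of the minor indexed by $\Omega$ may be divided between the types $\varepsilon(b)$ and $\varepsilon(c)$ in any way. This proves the Claim.

\smallskip
\emph{Step 4: conclusion.}
Let $u$ be one of the generators in Corollary \ref{cor:gen}. By the Claim, $u$ has type $t|_\cF$ and size $p=O(k(r+n))$. In case (c), we obtain this by dividing the defects of the factors so that $B$ receives $t_B$ in total.

Since $h\in f^4M_\pi(0)$, and $h=f^4(fy_{bl})^4$ in case (b), the space $h^n\Lambda(t|_\cF)$ is spanned by products with defect at least $n$ on every block outside $\cF$. Its projection to the eigenspace $\cR^{(t)}$ therefore lies in $M_\pi(t)$. In case (c), the space $\xi h^n\Lambda(t|_\cF)$ projects to zero, because $\tau_B\xi=-\xi$. Thus $h^{p+n}$ multiplies the projection of $u$ into $M_\pi(t)$. These projections generate $M_{\pi,\pi'}(t)$ over $M_\pi(0)$, so we can take $N=p+n$.
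\end{proof}

Let $\cC_\pi\subseteq M_\pi(0)_{8N}$ be the span of the $H_\pi$-translates of the $h^N$, where $h$ runs over all pivots for $\pi$ in all charts. Proposition \ref{prop:conductor} holds for each translate, since both modules are $H_\pi$-stable.

\section{Vanishing of Local Cohomology}\label{sec:vanishing}
In this section we prove Theorem \ref{thm:modules}. We apply one approximation argument twice: on a slice through a common zero of $\cC_\pi$, and then globally.

\subsection{Approximation}
Let $M$ be a finitely generated graded module over a positively graded algebra. Call a homogeneous element of positive degree \emph{$a_0$-negligible} on $M$ if it is a sum of elements $g$ of that degree with the following property. Multiplication by $g$ factors as $M\to M'\to M$, where the first map has degree zero and $a(M')\le a_0$.

We place the Koszul complex $\Kos(g_1,\dots,g_q;M)$ in cohomological degrees $-q,\dots,0$, and write $\HH_\mm$ for the local cohomology of a complex. The next lemma is a Koszul version of the method of \cite{DS04}.

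\begin{lemma}\label{lem:koszul}
If $g_1,\dots,g_q$ are $a_0$-negligible on $M$, then
\[
H^i_\mm(M)_d\longrightarrow\HH^i_\mm(\Kos(g_1,\dots,g_q;M))_d
\]
is injective for all $i$ and all $d>a_0+\sum_j\deg g_j$.
\end{lemma}

\begin{proof}
Write $\Kos_j(M)=\Kos(g_1,\dots,g_j;M)$. This is the cone of $g_j$ acting on $\Kos_{j-1}(M)$. So the kernel of $\HH^i_\mm(\Kos_{j-1}(M))_d\to\HH^i_\mm(\Kos_j(M))_d$ is the image of $g_j$. Multiplication by $g_j$ is a sum of maps that factor through groups $\HH^i_\mm(\Kos_{j-1}(M'))_{d-\deg g_j}$ with $a(M')\le a_0$. These groups vanish, because no term of $\Kos_{j-1}(M')$ has local cohomology in that degree.
\end{proof}

If a bounded complex has cohomology of finite length, then its local cohomology equals its cohomology. For a complex in degrees $\le0$, this gives $\HH^i_\mm=0$ for $i\ge1$.

\subsection{Slices}
Let $Z\subseteq Y$ be the set of $\pi$-split subspaces whose defect has at most one nonzero entry. It may be empty. Its components are disjoint, and each is a product of symplectic Grassmannians, homogeneous under $H_\pi$.

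Fix a chart $f=\X_K$ with at most one deficient block $O$. The form $f$ vanishes on all components of $Z$ except the one through the origin. Call a coordinate \emph{inner} if it is $s_{ij}$ with $i,j$ in the same block, or $y_{il}$ with $i\in O$. Call the others \emph{outer}. Let $\Sigma_\pi$ be the subspace on which the inner coordinates vanish.

Let $T_\pi\subseteq H_\pi$ be the unipotent radical opposite to the stabilizer of the origin. It fixes $f$ and acts simply transitively on the points of $Z$ in the chart. The element that sends the origin to $(x',y')$ acts by
\[
x_{ij}\mapsto x_{ij}+x'_{ij}+\omega(y_i,y'_j),\qquad y_i\mapsto y_i+y'_i.
\]
Here $x'$ is block diagonal, and $y_i'=0$ for $i\notin O$. So the projection to the inner coordinates is $T_\pi$-equivariant. It identifies the chart with $T_\pi\times\Sigma_\pi$.

Let $A_\pi(t)$ be the image of $M_\pi(t)$ under setting $f=1$, and let $L_\pi(t)$ be its restriction to $\Sigma_\pi$. The inner coordinates lie in $A_\pi(0)$. So $A_\pi(t)$ is a $T_\pi$-stable $\KK[T_\pi]$-submodule of $\KK[T_\pi]\otimes\KK[\Sigma_\pi]$. Equivariant sheaves on a group are trivial, and therefore
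\begin{equation}\label{eq:product}
A_\pi(t)=\KK[T_\pi]\otimes L_\pi(t).
\end{equation}

Define the \emph{order} of a coordinate $s_{ij}$ or $y_{il}$ as the number of its two indices that lie in full blocks of $\pi$. This grading comes from a one-parameter subgroup of the diagonal torus. Outer coordinates have order $1$ or $2$.

\begin{lemma}\label{lem:powers}
The restriction of $\cC_\pi$ to $\Sigma_\pi$ contains $u^{4N}$ for each outer coordinate $u$ of order $1$, and $u^{2N}$ for each outer coordinate $u$ of order $2$. Each of these powers comes from the translates of a single pivot. Moreover, $\cC_\pi$ has no common zero on $Y\setminus Z$.
\end{lemma}

\begin{proof}
The pivots (b) and (c) give $y_{bl}^{4N}$ and $s_{bc}^{2N}$. The remaining outer coordinates are the $s_{bj}$ with $j\in O\cap K$. Take $l\in O\setminus K$ and $P$ as in \eqref{eq:der2}. On $\Sigma_\pi$ we have $y_j=0$ and $x_{jj}=0$. So for $\lambda\in\KK$ we have there $f\circ g_{\lambda P}=f$ and $y_{bl}\circ g_{\lambda P}=y_{bl}+\lambda s_{bj}$. Now take the top coefficient in $\lambda$ of $(y_{bl}+\lambda s_{bj})^{4N}$.

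Any point of $Y$ can be moved by $H_\pi$ into some chart $\{\X_K\ne0\}$. If that chart has two or more deficient blocks, the pivot (a) does not vanish at the point. Otherwise $T_\pi$ moves the point into $\Sigma_\pi$, where the only common zero is the origin.
\end{proof}

\begin{proposition}\label{prop:local}
For $|t|\le n$ we have $a(L_\pi(t))\le8Nmn$, with respect to the grading by order.
\end{proposition}

\begin{proof}
We keep the chart and the grading defined by $\pi$. For every partition $\sigma$ coarser than or equal to $\pi$, we show that
\[
a(L_\sigma(t))\le8Nm(|\sigma|-1)\qquad(t\in\NN^\sigma,\ |t|\le n),
\]
by induction on the number of blocks $|\sigma|$. Note that $\Sigma_\sigma\subseteq\Sigma_\pi$, so its coordinates have order $1$ or $2$. If $|\sigma|=1$, then $\Sigma_\sigma$ is a point and the bound is clear.

Let $\sigma'$ be the partition attached to a pivot for $\sigma$ in this chart. By \eqref{eq:product} for $\sigma'$, the restriction of $A_{\sigma'}(t')$ to $\Sigma_\sigma$ is obtained from $L_{\sigma'}(t')$ by adjoining polynomial variables of positive order. This does not increase $a$. The restriction of $M_{\sigma,\sigma'}(t)$ is a direct summand of that module, namely a joint eigenspace of the $\tau_B$ for the full blocks $B$ of $\sigma$.

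By Proposition \ref{prop:conductor} and induction, the powers given by Lemma \ref{lem:powers} for $\sigma$ are thus $8Nm(|\sigma|-2)$-negligible on $L_\sigma(t)$. There are at most $m$ of them, each of order at most $8N$. Their Koszul complex has cohomology of finite length. Lemma \ref{lem:koszul} now gives the bound for $H^i_\mm$ with $i\ge1$. Finally $H^0_\mm(L_\sigma(t))=0$, since $L_\sigma(t)\subseteq\KK[\Sigma_\sigma]$ and $\dim\Sigma_\sigma>0$.
\end{proof}

\subsection{The Filtration along $Z$}
We define $H_\pi$-stable ideal sheaves $F^w$ on $Y$. Let $F^w=\cO_Y$ for $w\le0$, and let $F^1$ be the ideal of $Z$. At a point $W=\bigoplus W_B$ of $Z$, the conormal space contains the sum of the $W_B\otimes W_C$ over the pairs of distinct blocks of defect zero. Here $w\otimes w'$ sends a tangent vector $\phi\colon W\to V/W$ to $\omega(w,\phi(w'))$. Let $F^2$ consist of the functions in $F^1$ whose differentials lie in this subbundle, and put
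\[
F^w=\sum_{i+2j\ge w}(F^1)^i(F^2)^j.
\]
At the origin of a chart as above, the subbundle is spanned by the differentials of the outer coordinates of order $2$. By $T_\pi$-equivariance, $F^w$ is given on the chart by $\KK[T_\pi]\otimes\KK[\Sigma_\pi]_{\ge w}$.

The quotients $F^w/F^{w+1}$ are vector bundles on $Z$. So membership in $F^w$ along a component can be tested in one chart. Every pivot lies in $F^4$: this is clear in its own chart, and along the components not meeting that chart the factor $f^4$ accounts for it. Hence $\cC_\pi\subseteq F^{4N}$.

Fix $M=M_\pi(t)$ with $|t|\le n$, and let $F^wM$ consist of the elements of $M$ that lie in $F^w$. By \eqref{eq:product},
\begin{equation}\label{eq:localized}
(F^wM)[f^{-2}]_d=f^d\,\KK[T_\pi]\otimes L_\pi(t)_{\ge w}\qquad\text{if }d(n-k)\equiv|t|\pmod2.
\end{equation}
For the other values of $d$ the left side is zero.

\begin{lemma}\label{lem:quotient}
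For $w\ge0$, we have $H^i_\mm(M/F^wM)_d=0$ whenever $i\ge1$ and $d\ge3w+n$.
\end{lemma}

\begin{proof}
It suffices to prove the same vanishing for $G=F^wM/F^{w+1}M$. By \eqref{eq:localized}, the sheaf $\mathcal G_d$ associated with $G(d)$ is a homogeneous vector bundle on $Z$. We may assume that $d$ satisfies the congruence in \eqref{eq:localized}. The fibre at the origin is then $f^dL_\pi(t)_w$. We must show that $\mathcal G_d$ has no higher cohomology, and that $G_d\to H^0(Z,\mathcal G_d)$ is onto.

A torus weight of $L_\pi(t)_w$ has entries of absolute value at most $w$. So it pairs to at least $-2w$ with each simple coroot. The weight of $f$ pairs to $1$ with each simple coroot outside the Levi subgroup. As $d\ge2w$, the highest weights of the fibre are dominant, and the higher cohomology vanishes by Borel--Weil--Bott.

The sections of $\mathcal G_d$ on the component through the origin are generated under $H_\pi$ by their $T_\pi$-invariants. These have the form $f^du$ with $u\in1\otimes L_\pi(t)_w$. Consider the grading of the chart with $\deg y_{il}=1$ and $\deg s_{ij}=2$, which also comes from the diagonal torus. It gives $u$ degree at most $2w$. Every weight vector of $U_\pi/f$ other than a constant has positive degree. So $u$ is a linear combination of products of at most $2w$ ratios $g/f$, where the $g$ are split forms whose total defect on each full block $B$ lies in $t_B+2\NN$.

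In $f^du$, each such product is multiplied by at least $d-2w\ge w+n$ copies of $f$. If $O$ exists, its defect is then at least $t_O$, and the congruence on $d$ gives it the right parity. Thus $f^du\in M$. Along the other components of $Z$ this element lies in $F^{w+1}$, since $f$ vanishes there. Hence $G_d\to H^0(Z,\mathcal G_d)$ is onto.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:modules}}
Put
\[
q=m+1,\qquad w_0=8Nmn+4Nq+1.
\]
We prove by induction on $|\pi|$ that
\begin{equation}\label{eq:goal}
a(M_\pi(t))\le3w_0+n+8Nq(|\pi|-1).
\end{equation}
The right side is $O(Nmn)=O(m^3\log m)$, because $kn\le2m$. The case $|\pi|=1$ is Example \ref{ex:ends}. Let $|\pi|\ge2$ and $M=M_\pi(t)$.

Each $g\in\cC_\pi$ has a leading form in $(F^{4N}/F^{4N+1})(8N)$. It is a section of a line bundle on the variety $\operatorname{Spec}_Z\bigoplus_wF^w/F^{w+1}$, which has dimension at most $m$. The fibre of this variety over the origin of a chart is $\Sigma_\pi$. By Lemma \ref{lem:powers} and homogeneity, the leading forms have no common zero outside the zero section. Also $\cC_\pi$ has no common zero on $Y\setminus Z$. Since $q>m$, general elements $g_1,\dots,g_q\in\cC_\pi$ have both of these properties.

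Let $\mathcal K=\Kos(g_1,\dots,g_q;M)$. Let $\mathcal K^w$ be the subcomplex whose term in degree $-p$ is the sum of $\binom qp$ copies of $(F^{w-4Np}M)(-8Np)$.

\smallskip
\noindent\emph{Claim.} The cohomology of $\mathcal K^{w_0}$ has finite length.
\smallskip

We check exactness at the closed points of $\Proj M_\pi(0)$, each of which is the image of a point of $Y$. At the image of a point of $Y\setminus Z$, some $g_j$ is a unit. As $g_j\in F^{4N}$, the complexes $\mathcal K^{w_0}$ and $\mathcal K$ agree there, and they are exact.

A point of $Z$ can be moved by $H_\pi$ to the origin of a chart. This replaces the $g_j$ by elements with the same properties. By \eqref{eq:localized}, each $\mathcal K^w/\mathcal K^{w+1}$ gives bounded complexes of finite free $\KK[T_\pi]$-modules on the chart. Their fibre at the origin is zero or the part of order $w$ in
\[
\Kos(\bar g_1,\dots,\bar g_q;L_\pi(t)),
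\]
where the $\bar g_j$ are the leading forms on $\Sigma_\pi$. They vanish together only at the origin. So this Koszul complex has cohomology of finite length, equal to its local cohomology. By Proposition \ref{prop:local}, it is exact in all orders $w\ge w_0$.

By Nakayama's lemma, $\mathcal K^w/\mathcal K^{w+1}$ is exact after localizing at the origin, for all $w\ge w_0$. In this localization, a cycle of $\mathcal K^{w_0}$ is therefore congruent modulo boundaries to an element of $\mathcal K^w$, for every $w$. For large $w$, the complex $\mathcal K^w$ lies in any prescribed power of the maximal ideal times $\mathcal K^{w_0}$. By Krull's intersection theorem the cycle is a boundary. This proves the Claim.

Now let $i\ge1$, and let $d$ exceed the right side of \eqref{eq:goal}. The Claim gives $\HH^i_\mm(\mathcal K^{w_0})=0$. Since $d-8Nq\ge3w_0+n$, Lemma \ref{lem:quotient} applied to each term gives $\HH^i_\mm(\mathcal K/\mathcal K^{w_0})_d=0$. Hence $\HH^i_\mm(\mathcal K)_d=0$.

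By Proposition \ref{prop:conductor} and induction, the $g_j$ are $a_0$-negligible on $M$ for $a_0=3w_0+n+8Nq(|\pi|-2)$. Lemma \ref{lem:koszul} then shows that $H^i_\mm(M)_d=0$. Finally $H^0_\mm(M)=0$, because $M\subseteq\cR$. This proves \eqref{eq:goal}.\qed

\section{Generators of the Admissible Ideal}\label{sec:gens}
With a degree bound in hand, generators are found by linear algebra. Let $D=O(m^3\log m)$ be the upper bound of Theorem \ref{thm:main}. Expand each monomial in the admissible coordinates as a polynomial on the chart $K=[k]$. Let $\langle\cdot,\cdot\rangle$ be the standard inner product of the resulting rational coefficient vectors.

Put $\mathcal B_0=\{1\}$. For $d\ge1$, run through the monomials $\X_Jb$ with $J$ admissible and $b\in\mathcal B_{d-1}$. Keep each one whose coefficient vector is independent of those already kept. This gives a basis $\mathcal B_d=\{b_1,\dots,b_p\}$ of $R_d$. For $u=\X_Jb$ as above, set
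\[
\Delta_u=\det\begin{pmatrix}
\langle b_1,b_1\rangle&\cdots&\langle b_1,b_p\rangle&b_1\\
\vdots&&\vdots&\vdots\\
\langle b_p,b_1\rangle&\cdots&\langle b_p,b_p\rangle&b_p\\
\langle u,b_1\rangle&\cdots&\langle u,b_p\rangle&u
\end{pmatrix}.
\]

\begin{corollary}\label{cor:gens}
The $\Delta_u$ of degree at most $D$ generate $I_{k,2n}$. Their number, and the time needed to compute them, are at most $m^{O(m)}$.
\end{corollary}

\begin{proof}
The polynomial $\Delta_u$ is a nonzero Gram determinant times the difference between $u$ and its expansion in $\mathcal B_d$. So it lies in $I_{k,2n}$. By induction on $d\le D$, the forms of degree $d$ are spanned by $\mathcal B_d$ modulo the ideal of the $\Delta_u$. This ideal therefore agrees with $I_{k,2n}$ up to degree $D$, and Theorem \ref{thm:main} gives equality. By \eqref{eq:dim}, the computation is Gaussian elimination on matrices of size $m^{O(m)}$ whose entries have bit length polynomial in $m$.
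\end{proof}

For $k=n$ there are $\nu=2^n$ principal minors. Corollary \ref{cor:gens} produces a generating set, as asked for in \cite[Problem 7]{HS07}, in time $\nu^{O(\log\nu\,\log\log\nu)}$.

\section{Open Directions}\label{sec:future}

\subsection{The Order of Growth}
Is $\reg I_{k,2n}=O(m)$? Our bound is the product of the length of a chain of partitions, the length of a Koszul complex, and the exponent $N$. A linear bound would need a different way of combining the merges. It would also be valuable to describe the minimal generators as a representation of $\operatorname{SL}_2^n\rtimes S_n$.

\subsection{Tropical Relations}
A generating set need not be a tropical basis, and Theorem \ref{thm:main} does not bound the degree of one. Which symplectic matroids, and which valuations on their bases, satisfy the tropicalizations of all admissible relations of degree at most $D$?

\subsection{Other Fields and Other Types}
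We used characteristic zero in \eqref{eq:kostant}, in generating representations by derivations, and in Lemma \ref{lem:quotient}. Does a polynomial bound hold in odd characteristic? One can ask the same for orthogonal Grassmannians, and for the principal minors of matrices that are not symmetric \cite{LS09}.

\end{document}
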